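\documentclass[aps,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm,braket,enumitem,hyperref}
\newcommand{\be}{\bar\eta}
\newcommand{\nb}{\bar n}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H_0}
\newcommand{\ns}[1]{\|#1\|_{\mathrm s}}

\begin{document}
\title{Distributing strongly squeezed entanglement with first generation discrete and continuous variable quantum repeaters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-mode squeezed states can be distributed by quantum repeaters that use either discrete or continuous variables. First generation repeaters of the two kinds have been compared for weakly entangled states, where neither is always faster. In this work, we treat strong entanglement analytically. We prove that the best probability of heralding a two-mode squeezed state with mean photon number $\nb$, at any fixed fidelity, from $m$ uses of a pure-loss link is $\exp[-\Theta((\nb\ln\nb)^{1/m})]$. The optimization covers all sources, local operations and two-way classical communication. For one use at transmissivity $\eta$, linear-optical noiseless amplification reaches the optimal exponent to within a factor $1-\eta$. We also find the largest heralded entanglement of formation up to an additive constant. In contrast, a linear-optical converter builds the same state from the minimum number $\log_2\nb+O(1)$ of stored Bell pairs, with success probability close to one. Discrete variable repeaters are therefore exponentially faster than quantum scissor repeaters of any order when the squeezing is strong.
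\end{abstract}
\maketitle

\section{Introduction}

Entanglement between distant optical modes is a resource for teleportation and secure communication. Loss limits the rate at which it can be sent directly \cite{plob}, and quantum repeaters avoid this limit by dividing the channel into shorter links \cite{briegel}. First generation repeaters rely on heralded generation, distillation and swapping. They exist for discrete variable (DV) encodings \cite{briegel} and for continuous variable (CV) encodings \cite{dias17,furrer,dias20}. The CV versions need a non-Gaussian element \cite{ahmed}, commonly a noiseless linear amplifier (NLA) made from quantum scissors \cite{ralphlund}.

Dias, Winnel, Munro, Ralph and Nemoto \cite{source} compared the two approaches on the task of distributing the two-mode squeezed vacuum (TMSV)
\begin{equation}
\ket{\chi}=\sqrt{1-\chi^2}\sum_{n=0}^\infty\chi^n\ket n\ket n,
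\qquad \nb=\frac{\chi^2}{1-\chi^2}.
\end{equation}
They combined a DV repeater with the teleporter of Ref.~\cite{andersen} and set it against the CV repeater of Ref.~\cite{dias20}. Their numerical study covered an entanglement of formation (EOF) of up to $0.11$ ebits and found no overall winner. They left higher energies open, expecting both schemes to slow down.

The individual components are now well developed. There are qutrit teleporters \cite{marshall}, distortion-free scissors of every order \cite{guanzon}, and amplifiers assisted by squeezing \cite{miao}. The known limits on NLAs \cite{pandey,mcmahon} concern an amplifier of given gain, so they leave open whether another source or filter could do much better. Measurements of total photon number purify lossy entanglement \cite{duan} and attain the channel capacity when the number of modes is unlimited \cite{winnel}. Closer to our question, D'Ariano and Sacchi compared particular qubit and single-mode schemes for sharing many ebits under loss \cite{dariano}. Optimal conversion of a pure TMSV into DV entanglement has also been found \cite{fong}. To our knowledge, the best heralding probability for a strongly entangled state over a fixed number of lossy modes has not been determined.

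Here we find its exponent up to a constant factor. With one mode of transmissivity $\eta$ and fixed target fidelity $F$, the optimal probability $p_1$ obeys
\begin{equation}
1-\eta-o(1)\le\frac{\ln(1/p_1)}{\nu\ln\nu}\le1+o(1),
\quad \nu=\nb\ln\frac1{1-F},
\label{eq:headline}
\end{equation}
as $\nb\to\infty$. With $m$ modes the exponent is of order $(\nu\ln\nu)^{1/m}$. For comparison, applying the capacity bound \cite{plob} to the average entanglement gives only $p=O(1/\log\nb)$. The main technical step is a bound on the Schmidt rank that postselection can extract from a lossy channel. We also give a DV scheme whose rate falls only as a power of $\log\nb$. Together these results decide the comparison of Ref.~\cite{source} at high energy.

Section~\ref{sec:DV} describes the DV scheme. Section~\ref{sec:CV} states the limits on heralded links and gives protocols that meet them. We compare rates in Section~\ref{sec:rate} and conclude in Section~\ref{sec:conc}. The upper bounds are proved in the Appendix.

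\section{Discrete variable repeaters\label{sec:DV}}

We treat the DV repeater as a source of end-to-end Werner pairs with some fidelity $F_0>1/2$. Let $t_0$ be the mean time per pair, including the time for a classical signal to cross the channel. For the nested protocol of Ref.~\cite{briegel}, $t_0$ grows polynomially with distance.

The end stations may purify these pairs further. A round of the protocol of Ref.~\cite{bbpssw} takes two pairs of fidelity $f$ to one of fidelity
\begin{equation}
f'=\frac{f^2+\frac19(1-f)^2}{f^2+\frac23f(1-f)+\frac59(1-f)^2}.
\end{equation}
Its success probability is bounded below by a constant, also with linear-optical gates. The ratio $(1-f')/(1-f)$ is continuous, is less than one for $1/2<f<1$, and tends to $2/3$ as $f\to1$. It is thus bounded away from one on $[F_0,1)$. An infidelity $\epsilon$ is reached after $O(\log(1/\epsilon))$ nested rounds, at a mean cost of $\epsilon^{-O(1)}$ pairs and classical messages.

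\subsection{Building CV states from DV resources}

Throughout, the fidelity of a state $\rho$ means $\bra\chi\rho\ket\chi$. Pure states of Schmidt rank at most $d$, and their mixtures, have fidelity at most $1-\chi^{2d}$. Equality holds for the truncated state $\ket{\chi_d}\propto\sum_{n<d}\chi^n\ket n\ket n$. Fidelity $F$ therefore requires rank
\begin{equation}
d_F=\left\lceil\frac{\ln(1-F)}{\ln\chi^2}\right\rceil=(1+o(1))\,\nu .
\end{equation}
The teleporter of Ref.~\cite{andersen} carries at most one photon per Bell pair. It needs at least $d_F-1$ pairs, and each standard linear-optical Bell measurement costs a factor $1/2$ in probability. Both costs can be avoided.

\medskip\noindent\textbf{Result 1.} \textit{Let $d=2^b$ and $0<\epsilon<1$. With ideal photon sources, linear optics, detection, feed-forward and memories, $b$ Bell pairs can be converted exactly into $\ket{\chi_d}$ with heralded probability at least $1-\epsilon$. The mean number of local optical elements is polynomial in $d$ and $1/\epsilon$. Thus $b=\lceil\log_2d_F\rceil$ pairs reach fidelity $F$, and fewer pairs cannot reach it with any nonzero probability.}
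\medskip

We use three known tools. First, a circuit of $g$ one- and two-qubit gates can be applied to dual-rail qubits, exactly on success, with heralded failure probability at most $\epsilon$ and mean cost polynomial in $g/\epsilon$ \cite{klm}. Second, adaptive phase measurement converts a dual-rail qubit to a single-rail qubit deterministically \cite{rlw}. Third, let $\ket{D^N_n}$ be the equal superposition of all $N$-bit strings of weight $n$. A single circuit of $O(N^2)$ gates maps $\ket{0^{N-n}1^n}$ to $\ket{D^N_n}$ for all $n$ \cite{dicke}. The idea of saving resources by binary encoding appears in the compression of symmetric states \cite{plesch} and in quantum-assisted interferometry \cite{khab}.

The $b$ pairs form the state $\ket{\Phi_d}=d^{-1/2}\sum_{x<d}\ket x\ket x$. Alice prepares a new register in a state $\sum_nc_n\ket n$ and subtracts it modulo $d$ from her half of $\ket{\Phi_d}$. She measures that half and announces the outcome, which Bob subtracts from his register. For every outcome this performs
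\begin{equation}
\ket{\Phi_d}\longrightarrow\sum_{n<d}c_n\ket n\ket n ,
\label{eq:nielsen}
\end{equation}
an instance of Nielsen's deterministic conversion \cite{nielsen}.

Each party now rewrites $\ket n$ as $\ket{0^{N-n}1^n}$ with a reversible circuit of polynomial size, maps it to $\ket{D_n^N}$, and converts to single rail. The $N$ rails enter an $N$-splitter. Success is declared if all outputs except the symmetric mode are empty. The $n$-photon state of that mode has overlap $\sqrt{n!/N^n}$ with each string of weight $n$. Hence $\ket{D^N_n}\to\sqrt{f_n}\ket n$, where
\begin{equation}
f_n=\frac{N!}{(N-n)!\,N^n}\ge1-\frac{n(n-1)}{2N}.
\end{equation}
Choosing $c_n\propto\chi^n/f_n$ gives exactly $\ket{\chi_d}$. Both splitters succeed with probability $\sum_nc_n^2f_n^2\ge1-d^2/N$. We take $N=\lceil2d^2/\epsilon\rceil$ and allow the gates a total failure probability $\epsilon/2$. Finally, local operations and classical communication (LOCC) cannot raise the Schmidt rank above $2^b$ in any branch. This proves Result~1.

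If the inputs are Werner pairs of fidelity $F_T$, their joint state is a mixture containing $\ket{\Phi_d}$ with weight $F_T^b$. The converter then succeeds with probability at least $(1-\epsilon)F_T^b$, and its output fidelity obeys
\begin{equation}
F_{\rm out}\ge(1-\epsilon)\,F_T^b\,(1-\chi^{2d}).
\label{eq:Fout}
\end{equation}

\section{Continuous variable repeaters\label{sec:CV}}

In the repeater of Ref.~\cite{dias20}, each link carries one arm of a TMSV to an NLA, and the links are joined by postselected swapping. Any failure restarts the links involved. Every delivered state is therefore made from just one mode sent across each link. We study the most general protocol with this kind of restriction.

An \textit{$m$-mode attempt} starts from a separable state. It uses a pure-loss channel of transmissivity $0<\eta<1$ at most $m$ times, in directions fixed in advance. Arbitrary LOCC is allowed before, between and after the uses, with no limit on energy. The attempt declares success with probability $p$ and then outputs a state $\rho$. The EOF of $\rho$ is the infimum of the mean entanglement entropy over its discrete or continuous pure-state decompositions \cite{bdsw}.

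We write $\be=1-\eta$ and $\lambda=\ln(1/\eta)$, and define
\begin{gather}
\Delta_m(T)=\frac{T^m}{m!\,\lambda^{m-1}\ln T},\\
c_m^-=\left(1-\frac1m\right)^{m-1},\qquad c_m^+=1+\frac{m\eta}{1-\eta},
\end{gather}
with $c_1^-=1$. In all asymptotic statements $m$, $\eta$ and $F$ are fixed, and the error terms do not depend on the protocol.

\medskip\noindent\textbf{Result 2.} \textit{Let $\mathcal E_m(T)$ be the supremum of the EOF, in ebits, over $m$-mode attempts with $p\ge e^{-T}$. As $T\to\infty$,}
\begin{equation}
c_m^--o(1)\le\frac{2^{\mathcal E_m(T)}}{\Delta_m(T)}\le c_m^++o(1).
\label{eq:R2}
\end{equation}

\noindent\textbf{Result 3.} \textit{Let $0<F<1$, and let $p_m$ be the supremum of $p$ over $m$-mode attempts whose output has fidelity at least $F$ with $\ket\chi$. As $\nb\to\infty$,}
\begin{equation}
\frac{1-o(1)}{c_m^+}\le\frac{[\ln(1/p_m)]^m}{(m-1)!\,\lambda^{m-1}\,\nu\ln\nu}\le\frac{1+o(1)}{c_m^-}.
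\label{eq:R3}
\end{equation}

Result~2 says that $\mathcal E_m=m\log_2T-\log_2\ln T+O(1)$, so the heralding probability is doubly exponentially small in the EOF. For $m=1$ the two bounds on $\mathcal E_1$ differ asymptotically by $-\log_2(1-\eta)$. This is below $0.015$ ebits for a 100\,km fiber link with $\eta=0.01$. Result~3 reduces to Eq.~\eqref{eq:headline} when $m=1$.

\subsection{Protocols that meet the limits\label{sec:ach}}

Fixing the total photon number of $m$ modes makes every loss detectable \cite{duan,winnel}. At probability $e^{-T}$ this gives Schmidt rank of order $T^{m-1}$. We gain a further factor $T/\ln T$ by accepting a window of total photon numbers and amplifying across it.

Set $\xi=1/(T\ln^2T)$ and
\begin{equation}
N_0=\left\lfloor\frac{(m-1)T}{m\lambda}\right\rfloor,\quad
w=\left\lfloor\frac{T}{m\ln[1/(\xi\eta)]}\right\rfloor ,
\end{equation}
and let $N_1=N_0+w$. Let $\mathcal C$ be the set of $m$-mode Fock labels $\bm n$ with total $N_0\le|\bm n|\le N_1$. Its size is
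\begin{equation}
d\ge(w+1)\binom{N_0+m-1}{m-1}=(c_m^--o(1))\Delta_m(T).
\label{eq:dach}
\end{equation}
Alice prepares
\begin{equation}
\mathcal N^{-1/2}\sum_{\bm n\in\mathcal C}\xi^{(|\bm n|-N_0)/2}\ket{\bm n}\ket{\bm n},
\end{equation}
where the normalization satisfies $\mathcal N\le d$, and sends the second half. Bob applies the filter
\begin{equation}
\sum_{\bm n\in\mathcal C}(\xi\eta)^{(N_1-|\bm n|)/2}\ket{\bm n}\bra{\bm n}.
\end{equation}

When no photon is lost, every label has the same weight $\eta^{N_0}(\xi\eta)^w/\mathcal N$. This branch is the state $\ket{\Phi_d}$, and its probability is at least $\eta^{N_0}(\xi\eta)^w\ge e^{-T}$. Relative to it, losing $k$ photons from label $\bm n$ has weight at most $\binom{|\bm n|}{k}(\be\xi)^k$. The output is therefore $(1-\epsilon)\ket{\Phi_d}\bra{\Phi_d}+\epsilon\,\omega$, where $\omega$ is a state of two $d$-level systems and
\begin{equation}
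\epsilon\le(1+\xi)^{N_1}-1=O(1/\ln^2T).
\label{eq:eps}
\end{equation}

The EOF is at least the coherent information $S(\rho_A)-S(\rho_{AB})$ \cite{devetak}. Here that is at least $(1-3\epsilon)\log_2d-h(\epsilon)=\log_2d-o(1)$, with $h$ the binary entropy. This proves the lower bound in Eq.~\eqref{eq:R2}.

Following the protocol with the conversion \eqref{eq:nielsen} gives fidelity at least $(1-\epsilon)(1-\chi^{2d})$ with $\ket\chi$. For any fixed $x>1$, choose $T$ so that
\begin{equation}
T^m=x\,(m-1)!\,\lambda^{m-1}\nu\ln\nu/c_m^- .
\label{eq:Tchoice}
\end{equation}
Then $d\ge(x-o(1))\nu$, and the fidelity is at least $1-(1-F)^x-o(1)>F$. Letting $x\to1$ proves the right-hand inequality of Eq.~\eqref{eq:R3}.

For $m=1$, known linear-optical components suffice. The order-$n$ scissor of Ref.~\cite{guanzon} has the heralded Kraus operator
\begin{equation}
\sqrt\Gamma\sum_{i=0}^ng^i\ket i\bra i,\qquad
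\Gamma=\frac{n!}{(n+1)^n(1+g^2)^n}.
\end{equation}
Use a TMSV source with parameter $\sqrt\xi$, now with $\xi=1/(n\ln n)$, and set $g^2=\chi^2/(\xi\eta)$. The event that $i\le n$ photons arrive and $k$ are lost has weight $\Gamma(1-\xi)\chi^{2i}\binom{i+k}{k}(\be\xi)^k$. The $k=0$ branch is $\ket{\chi_{n+1}}$, and summing over $k$ multiplies its weights by $(1-\be\xi)^{-i-1}$. The fidelity is thus at least $(1-\xi)^{n+1}(1-\chi^{2n+2})$, which reaches $F$ at $n=(1+o(1))\nu$. Since $n!\ge(n+1)^ne^{-n}$, we have $\ln(1/p)\le(1+o(1))\nu\ln\nu$.

\subsection{Limits on all protocols}

Teleportation with a TMSV of parameter $\sqrt\eta$ and a tuned gain reproduces pure loss exactly \cite{polk,liuzzo,laurenza,tserkis}. Combining this with the standard limits on pure-state conversion \cite{lopopescu,vidal} already gives a bound at finite energy. For $m=1$ and any integer $d$ with $\chi^{2d}>1-F$,
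\begin{equation}
p_1\le\frac{\eta^d}{\left[\chi^d\sqrt F-\sqrt{(1-F)(1-\chi^{2d})}\right]^2}.
\label{eq:finite}
\end{equation}
We derive this in the Appendix. It gives an exponent of order $\nb$, and misses the factor $\ln\nb$ because it treats the link as a known pure state.

To recover that factor, we use the fact that adding any number of photons to the sender's half of the resource leaves the simulated channel unchanged. One fixed LOCC procedure must then succeed with the same probability on all these resources. We show that this confines the output, up to a vanishing error, to Schmidt rank $(c_m^++o(1))\Delta_m(T)$. Thermal noise can be added locally by the receiver, so the upper bounds also hold for thermal-loss links.

\section{Rate comparison\label{sec:rate}}

We now compare the number of states per second delivered with fidelity at least $F$. Our assumptions follow the idealizations of Ref.~\cite{source}:
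\begin{enumerate}[label=(\roman*)]
\item Sources, detectors and memories are ideal. Time is spent on transmission and classical signaling.
\item The DV scheme is restricted to linear optics and to noisy pairs of fixed fidelity $F_0>1/2$.
\item The CV scheme may use any local operations. On some link it sends at most $m$ modes per attempt, and it keeps no entanglement across that link from one attempt to the next.
\end{enumerate}
Assumption (iii) holds with $m=1$ for the repeater of Ref.~\cite{dias20}. It continues to hold if the amplifiers are replaced by those of Refs.~\cite{guanzon,miao,mcmahon}, at any order.

For the DV scheme, put $\epsilon=(1-F)/3$. Choose $b=\log_2\nb+O(1)$ so that $\chi^{2d}\le\epsilon$, and purify to $1-F_T\le\epsilon/b$. Equation~\eqref{eq:Fout} gives $F_{\rm out}\ge(1-\epsilon)^3\ge F$. Each purified pair costs $b^{O(1)}$ raw pairs, and the converter succeeds with probability at least $(1-\epsilon)^2$. For large $\nb$, therefore,
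\begin{equation}
R_{\rm DV}\ge\frac{1}{t_0\,(\log_2\nb)^{C}},
\label{eq:RDV}
\end{equation}
where $C$ depends only on $F_0$ and $F$.

For the CV scheme, cut the chain at the link named in (iii) and treat each side as one party. Let $r_t$ be the probability that attempt $t$ is started before a state is delivered, so that $r=\sum_tr_t$ is the mean number of attempts. Consider the following single attempt. The parties choose $t$ with probability $r_t/r$ and prepare the separable state that they would hold at the start of attempt $t$. They run the repeater until it delivers a state or calls for another attempt. This succeeds with probability $1/r$, and its output is the average state delivered by the repeater. Hence $1/r\le p_m$. If the link makes $R_{\rm att}$ attempts per second,
\begin{equation}
R_{\rm CV}\le R_{\rm att}\,p_m
=R_{\rm att}\exp\left[-\Theta\big((\nb\ln\nb)^{1/m}\big)\right].
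\label{eq:RCV}
\end{equation}

For $m=1$ and any fixed chain, $R_{\rm DV}/R_{\rm CV}$ thus grows at least as $\exp[(1-\eta-o(1))\nu\ln\nu]$. Charging a fixed time for every optical element in the converter would weaken Eq.~\eqref{eq:RDV} to an inverse polynomial in $\nb$. It would not change this conclusion.

The difference is already large at moderate squeezing. Take 10\,dB, so that $\chi=9/11$ and $\nb\approx2$, with $F=0.99$ and $\eta=0.01$. At $d=10$ the bracket in Eq.~\eqref{eq:finite} exceeds $0.034$. Every single-mode attempt therefore has $p<10^{-17}$. For the same target $d_F=12$, so the teleporter of Ref.~\cite{andersen} needs at least eleven Bell pairs. Result~1 needs four, and with ideal pairs gives fidelity $1-\chi^{32}>0.998$.

The DV scheme gains its advantage by storing separately heralded pairs and combining them. CV repeaters that pool many successful attempts, for example by Gaussification \cite{furrer}, fall outside assumption (iii). Equation~\eqref{eq:RCV} shows that any repeater with a rate polynomial in $1/\nb$ must either pool attempts in this way or process a growing number of modes together.

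\section{Conclusion\label{sec:conc}}

We have determined how the heralding probability of a strongly squeezed state scales when a fixed number of modes cross a lossy link, and how much EOF such a link can herald. For one mode at high loss, linear-optical scissors have a nearly optimal exponent. No change of source or amplifier can remove the exponential slowdown of scissor repeaters. A DV repeater needs only logarithmically many pairs for the same task.

Some questions remain. Results~2 and~3 are asymptotic and do not alter the low-energy comparison of Ref.~\cite{source}. Our converter has polynomial size, but it relies on scalable linear-optical gates, and a simpler design would be valuable. The constants $c_m^\pm$ coincide only for $m=1$ and $\eta\to0$. We show in the Appendix that the single-mode constant exceeds one for $\eta>1/2$. Whether it equals one for all $\eta\le1/2$ is open.

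\appendix
\section{Details of the heralding bounds}

Here we prove Eq.~\eqref{eq:finite}, the right-hand inequality of Eq.~\eqref{eq:R2} and the left-hand inequality of Eq.~\eqref{eq:R3}. Discarding successes at random lowers $p$ without changing $\rho$, so we may take $p=e^{-T}$ exactly. We may also assume that there are exactly $m$ uses, the first from Alice to Bob. We identify an operator $X$ with the vector $\ket X=\sum_u\ket u_A\otimes X\ket u_B$. Its norm is the Hilbert-Schmidt norm $\|X\|_2$, and its Schmidt coefficients are the singular values $s_1(X)\ge s_2(X)\ge\cdots$.

\subsection*{Simulating the link}

For one mode and $k=0,1,2,\dots$, define
\begin{equation}
R_k=\sqrt{\be^{\,k+1}/k!}\;\eta^{a^\dagger a/2}a^k .
\end{equation}
These are normalized, since $\sum_n\binom nk\eta^{n-k}=\be^{-k-1}$. Use $\ket{R_k}$ as the resource in CV teleportation with gain $\sqrt\eta$. The Kraus operator for dual homodyne outcome $\beta$ is $K_\beta=\pi^{-1/2}D(\sqrt\eta\beta)R_kD(-\beta)$, where $D$ is the displacement operator. On a coherent state,
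\begin{align}
K_\beta\ket\alpha&=\sqrt{\frac{\be^{\,k+1}}{\pi k!}}\,(\alpha-\beta)^k\,
e^{-\be|\alpha-\beta|^2/2}\nonumber\\
&\qquad\times e^{-i\be\,{\rm Im}(\beta\alpha^*)}\ket{\sqrt\eta\alpha}\nonumber\\
&=\sqrt{\be/\pi}\,\bra kD(-\sqrt{\be}\beta)\ket{\sqrt{\be}\alpha}\,\ket{\sqrt\eta\alpha}.
\end{align}
This is a beam splitter followed by projection of the reflected mode onto $D(\sqrt{\be}\beta)\ket k$. Those vectors resolve the identity with measure $\be\,d^2\beta/\pi$. The teleportation thus implements the pure-loss channel exactly, for every $k$.

Replace all $m$ uses by this teleportation. The attempt becomes a fixed LOCC procedure acting on a resource $\ket X$ with $m$ modes on each side. Decompose the initial state into pure product states, and imagine that all discarded systems are measured. Let $j$ label the complete successful records. Write $\ket{\cM_j(X)}$ for the unnormalized output, and set
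\begin{equation}
\ns X^2=\int dj\,\|\cM_j(X)\|_2^2 .
\end{equation}
Let $W=\be^{\,m/2}\eta^{\hat N/2}$, where $\hat N$ is the total photon number of $m$ modes. From now on $a$ acts on the first mode. We use three properties:
\begin{enumerate}[label=(\alph*)]
\item $\cM_j$ is linear and $\ns X\le\|X\|_2$, because the procedure does not increase the trace.
\item Let $P$ project onto finitely many Fock states. There are operators $A_j,B_j$ with $\cM_j(X)=B_jXA_j$ whenever $X=PXP$, because each branch of an LOCC procedure is a product of local operators.
\item We have $p\rho=\int dj\ket{\cM_j(W)}\bra{\cM_j(W)}$ and
\begin{equation}
\ns{Wa^k}^2=p\,k!/\be^{\,k}\quad\text{for all }k\ge0,
\label{eq:allk}
\end{equation}
because each resource $R_k\otimes R_0^{\otimes(m-1)}$ reproduces the attempt.
\end{enumerate}
The homodyne projections act boundedly when the resource has finite Fock support. The map $X\mapsto\cM_j(X)$, viewed as a square-integrable function of $j$, is defined on such resources and extended by continuity using (a).

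\subsection*{The averaged Schmidt spectrum}

Define the probability distribution and its tail
\begin{equation}
q_i=\frac1p\int dj\,s_i(\cM_j(W))^2,\qquad\delta(d)=\sum_{i>d}q_i .
\end{equation}
By concavity, the EOF of $\rho$ is at most the Shannon entropy $H(q)$. Von Neumann's trace inequality and Minkowski's inequality give $\sqrt F\le\sum_i\sqrt{1-\chi^2}\,\chi^{i-1}\sqrt{q_i}$. Applying the Cauchy-Schwarz inequality separately to $i\le d$ and $i>d$ yields
\begin{equation}
\sqrt F\le\sqrt{(1-\chi^{2d})(1-\delta(d))}+\chi^d\sqrt{\delta(d)} .
\label{eq:Fdelta}
\end{equation}

Recall that $\sum_{i>d}s_i(X)^2\le\|X-X'\|_2^2$ for every $X'$ of rank at most $d$ \cite{horn}. Truncate $W$ at $l$ photons in total. By (a) and (b),
\begin{equation}
p\,\delta\!\left(\tbinom{l+m}{m}\right)\le\be^{\,m}\sum_{|\bm n|>l}\eta^{|\bm n|}=O(\eta^{l/2}).
\label{eq:coarse}
\end{equation}
For $m=1$ this reads $p\,\delta(d)\le\eta^d$. Equation~\eqref{eq:Fdelta} implies $\arcsin\sqrt{\delta(d)}\ge\arcsin\chi^d-\arccos\sqrt F$. Together these give Eq.~\eqref{eq:finite}. Summing Eq.~\eqref{eq:coarse}, and using $\delta\le1$ for $l\le2T/\lambda$, also gives
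\begin{equation}
\sum_ii\,q_i=\sum_{d\ge0}\delta(d)=O(T^m).
\label{eq:mean}
\end{equation}

The main estimate is the following.

\medskip\noindent\textbf{Rank bound.} \textit{There is an integer $d_*=(c_m^++o(1))\Delta_m(T)$ such that every $m$-mode attempt with $p=e^{-T}$ has $\delta(d_*)=O(1/\ln^2T)$.}
\medskip

We prove it in the next three subsections. Put
\begin{equation}
T'=T+(2m+1)\ln T,\quad L=\lceil T'/\be\rceil,\quad J=\lfloor T'/\lambda\rfloor .
\end{equation}
Write Fock states as $\ket{n,\bm l}$, where $n$ refers to the first mode and $\bm l$ to the other $m-1$. Let $P$ project onto the space $\cH$ spanned by those with $n\le L$ and $|\bm l|\le J$. There are $K=\binom{J+m-1}{m-1}$ values of $\bm l$, so $\dim\cH=(L+1)K=O(T^m)$. For $m=1$, $K=1$ and $|\bm l|=0$. Both $W$ and
\begin{equation}
S=aP/\sqrt L
\end{equation}
map $\cH$ into itself, and $S^{L+1}=0$.

\subsection*{Truncation}

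We first show that
\begin{equation}
\|W(1-P)\|_2^2+\sum_{k=1}^L\ns{WS^k}^2=O(p/T).
\label{eq:small}
\end{equation}
The weight removed from the last $m-1$ modes is
\begin{equation}
\tau=\be^{\,m-1}\sum_{|\bm l|>J}\eta^{|\bm l|}=O(T^{m-2}e^{-T'})=O(p/T).
\end{equation}
Since $\lambda\ge\be$, we have $\eta^L\le e^{-T'}$. Thus $\|W(1-P)\|_2^2\le\eta^{L+1}+\tau=O(p/T)$.

For $n\ge k$ define $u_{k,n}=L^{-k}\eta^{n-k}n!/(n-k)!$. Stirling's bound $L!\le e\sqrt L(L/e)^L$ gives
\begin{equation}
\sum_{k=0}^Lu_{k,L}=\frac{L!}{L^L}\sum_{i=0}^L\frac{(\eta L)^i}{i!}\le e\sqrt L\,e^{-T'} .
\label{eq:U}
\end{equation}
The ratio $u_{k,n+1}/u_{k,n}=\eta(n+1)/(n+1-k)$ is at least one exactly when $k\ge\be(n+1)$. We distinguish two ranges of $k$.

If $\be L<k\le L$, then $u_{k,n}$ increases with $n$ up to $n=L$. Property (a) gives
\begin{equation}
\ns{WS^k}^2\le\sum_{n=k}^Lu_{k,n}\le L\,u_{k,L}.
\end{equation}

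If $1\le k\le\be L$, the ratio is at most one for $n\ge L$, and at most $2\eta/(1+\eta)<1$ for $n\ge2L$. Hence $\sum_{n>L}u_{k,n}=O(L)\,u_{k,L}$, uniformly in $k$. Write $Wa^kP=Wa^k-Wa^k(1-P)$. We use Eq.~\eqref{eq:allk} for the first term and (a) for the second:
\begin{equation}
\ns{WS^k}^2\le2(p+\tau)\frac{k!}{(\be L)^k}+O(L)\,u_{k,L}.
\end{equation}
The numbers $k!/(\be L)^k$ do not increase over this range. Their sum is therefore at most $1/(\be L)+\be L\cdot2/(\be L)^2=3/(\be L)$.

Adding both ranges and using Eq.~\eqref{eq:U} gives a total of $O(p/T)+O(T^{3/2}e^{-T'})=O(p/T)$. This proves Eq.~\eqref{eq:small}.

\subsection*{A determinant inequality}

Next we show that an operator $BWA$ is close to one of low rank whenever all the operators $BWS^kA$ with $k\ge1$ are small. Set $\sigma=(\ln^2T)/T$, and
\begin{equation}
d_*=K+\left\lfloor\frac{1}{\ln(1/\sigma)}\sum_{|\bm l|\le J}\ln\left(1+e^{T'+\eta L-\lambda|\bm l|}\right)\right\rfloor .
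\label{eq:dstar}
\end{equation}

\noindent\textbf{Lemma.} \textit{For every linear map $B$ from $\cH$ to a Hilbert space, there is an operator $\Pi$ on $\cH$, of rank at most $d_*$, such that all $x\in\cH$ satisfy}
\begin{multline}
\sigma\|BW(P-\Pi)x\|^2\\
\le\sum_{k=1}^L\|BWS^kx\|^2+e^{-T'}\|B\|_2^2\|x\|^2 .
\label{eq:lemma}
\end{multline}

\noindent\textit{Proof.} We may assume $B\ne0$. Let $Y=(BW)^\dagger BW$ on $\cH$, let $\gamma=e^{-T'}\|B\|_2^2$, and let $Z$ project onto the states with $n=0$. Define
\begin{equation}
G=\sum_{k=0}^LS^{\dagger k}(Y+\gamma Z)S^k .
\end{equation}
This is a regularized version of the observability Gramian of linear systems theory \cite{moore}. The operator $\sum_kS^{\dagger k}ZS^k$ is diagonal with entries $n!/L^n\in(0,1]$. Hence $G$ is positive definite and $G\ge Y$. Also,
\begin{equation}
0\le S^\dagger GS=G-Y-\gamma Z\le G .
\end{equation}
The operator $G^{-1}S^\dagger GS$ is self-adjoint in the inner product $\bra xG\ket y$, and its eigenvalues $h_i$ lie in $[0,1]$. Its kernel is the kernel of $S$, which is the $K$-dimensional range of $Z$.

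We now bound the product of the nonzero $h_i$ from below. Let $G_{0}$, $G_{L}$ and $G_{<L}$ be the principal blocks of $G$ with $n=0$, $n=L$ and $n<L$. The rows and columns of $S^\dagger GS$ with $n=0$ vanish. Its remaining block has determinant $(L!/L^L)^K\det G_{<L}$. Comparing the coefficients of $z^K$ in
\begin{equation}
\det(S^\dagger GS+zG)=\det G\,\prod_i(h_i+z)
\end{equation}
therefore gives
\begin{align}
\prod_{h_i\neq0}h_i&=\left(\frac{L!}{L^L}\right)^{K}\frac{\det G_0\,\det G_{<L}}{\det G}\nonumber\\
&\ge\left(\frac{L!}{L^L}\right)^{K}\frac{\det G_0}{\det G_L}.
\end{align}
The last step is Fischer's inequality, $\det G\le\det G_{<L}\det G_L$ \cite{horn}.

Since $G\ge\gamma Z$, we have $\det G_0\ge\gamma^K$. The diagonal of $Y$ obeys $\bra{n,\bm l}Y\ket{n,\bm l}\le\|B\|_2^2\,\eta^{n+|\bm l|}$. Summing as in Eq.~\eqref{eq:U},
\begin{equation}
\bra{L,\bm l}G\ket{L,\bm l}\le\frac{L!}{L^L}\,\gamma\left(1+e^{T'+\eta L-\lambda|\bm l|}\right).
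\end{equation}
By Hadamard's inequality, $\det G_L$ is at most the product of these diagonal entries. Thus
\begin{equation}
\prod_{h_i\ne0}h_i\ge\prod_{|\bm l|\le J}\left(1+e^{T'+\eta L-\lambda|\bm l|}\right)^{-1}.
\end{equation}
All $h_i$ are at most one, so at most $d_*-K$ of them lie in $(0,\sigma]$.

Let $\Pi$ be the spectral projection of $G^{-1}S^\dagger GS$ onto $[0,\sigma]$. Its rank is at most $d_*$. For $y=(P-\Pi)x$,
\begin{equation}
\sigma\|BWy\|^2\le\sigma\bra yG\ket y\le\bra xS^\dagger GS\ket x .
\end{equation}
The last expression equals $\sum_{k\ge1}(\|BWS^kx\|^2+\gamma\|ZS^kx\|^2)$, and $\sum_k\|ZS^kx\|^2\le\|x\|^2$. This proves Eq.~\eqref{eq:lemma}. \hfill$\square$

\subsection*{Completing the proofs}

Apply the Lemma to each $B_j$ from property (b), obtaining $\Pi_j$. Then
\begin{multline}
\cM_j(W)=B_jW\Pi_jA_j+B_jW(P-\Pi_j)A_j\\+\cM_j(W(1-P)),
\end{multline}
and the first term has rank at most $d_*$. We apply Eq.~\eqref{eq:lemma} to the columns of $A_j$ and integrate the resulting bound on the singular values over $j$:
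\begin{multline}
p\,\delta(d_*)\le2\|W(1-P)\|_2^2+\frac2\sigma\sum_{k=1}^L\ns{WS^k}^2\\
+\frac{2e^{-T'}}{\sigma}\int dj\,\|B_j\|_2^2\|A_j\|_2^2 .
\end{multline}
The last integral equals $\sum_{u,v}\ns{\ket u\bra v}^2$, where $u,v$ run over the Fock basis of $\cH$. By (a) it is at most $(\dim\cH)^2=O(T^{2m})$. Since $e^{-T'}=p\,T^{-2m-1}$, Eq.~\eqref{eq:small} gives
\begin{equation}
\delta(d_*)=O\!\left(\frac1{\sigma T}\right)=O\!\left(\frac1{\ln^2T}\right).
\end{equation}

It remains to evaluate $d_*$. Each logarithm in the sum in Eq.~\eqref{eq:dstar} equals $T'+\eta L-\lambda|\bm l|+O(1)$. The mean of $|\bm l|$ over its $K$ values is $(m-1)J/m$, by symmetry between the components of $\bm l$ and $J-|\bm l|$. The sum is therefore
\begin{equation}
K\left[T'\left(\frac1m+\frac\eta\be\right)+O(1)\right].
\end{equation}
Using $K\sim(T/\lambda)^{m-1}/(m-1)!$ and $\ln(1/\sigma)\sim\ln T$, we find $d_*=(c_m^++o(1))\Delta_m(T)$. This proves the rank bound.

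For Result~2, write $\delta=\delta(d_*)$. A distribution on the positive integers with mean $\mu$ has entropy at most $\log_2(e\mu)$. By Eq.~\eqref{eq:mean}, the distribution $q$ conditioned on $i>d_*$ has mean $O(T^m)/\delta$. Hence
\begin{align}
H(q)&\le\log_2d_*+h(\delta)+\delta\log_2[O(T^m)/\delta]\nonumber\\
&=\log_2d_*+o(1),
\end{align}
which is the upper bound in Eq.~\eqref{eq:R2}.

For Result~3, fix $0<x<1$ and define $T$ by Eq.~\eqref{eq:Tchoice} with $c_m^+$ in place of $c_m^-$. Then $d_*=(x+o(1))\nu$. By Eq.~\eqref{eq:Fdelta}, every attempt with $p\ge e^{-T}$ has fidelity at most $1-(1-F)^x+o(1)$, which is less than $F$ for large $\nb$. So $p_m\le e^{-T}$. Letting $x\to1$ gives the left-hand inequality of Eq.~\eqref{eq:R3}.

\subsection*{A better single-mode protocol at low loss}

Finally, we show that $c_1^+$ cannot be replaced by one for all $\eta$. Suppose $\eta>1/2$, so that $\bar\lambda=\ln(1/\be)>\lambda$, and fix $1<\theta<\bar\lambda/\lambda$. With $\xi=1/(T\ln^2T)$ and $n_0=\lfloor\theta T/\bar\lambda\rfloor$, let
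\begin{equation}
w_1=\left\lfloor\frac{T}{\ln[1/(\xi\eta)]}\right\rfloor,\quad
w_2=\left\lfloor\frac{T-\lambda n_0}{\ln[1/(\xi\eta)]}\right\rfloor .
\end{equation}
Use the two photon-number windows $[0,w_1]$ and $[n_0,n_0+w_2]$. They are disjoint for large $T$ and contain $d=w_1+w_2+2$ levels. For a level $n$ lying $i$ steps above the bottom of its window, Alice uses Schmidt weight $\xi^i/\mathcal N$, where $\mathcal N\le d$. Bob's diagonal filter has squared amplitude $e^{-T}\xi^{-i}\eta^{-n}\le1$ on that level, and vanishes outside the windows.

Every level has no-loss weight $e^{-T}/\mathcal N$, so $p\ge e^{-T}$. Losses that stay within a window have relative weight $O(1/\ln^2T)$, as in Eq.~\eqref{eq:eps}. A jump from the upper window to the lower one requires that at most $w_1=o(T)$ photons survive. This has probability at most $\binom{n_0}{w_1}\be^{\,n_0-w_1}=e^{-\theta T+o(T)}$, so its relative weight is exponentially small.

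The output is thus within $O(1/\ln^2T)$ of $\ket{\Phi_d}$, with $d\sim(2-\theta\lambda/\bar\lambda)\,T/\ln T$. Arguing as in Section~\ref{sec:ach} and letting $\theta\to1$, Results~2 and~3 hold for $\eta>1/2$ with $c_1^-$ replaced by
\begin{equation}
2-\frac{\ln\eta}{\ln(1-\eta)}>1 .
\end{equation}

\begin{thebibliography}{99}
\bibitem{plob} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
\bibitem{briegel} H.-J. Briegel, W. D\"ur, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{81}, 5932 (1998).
\bibitem{dias17} J. Dias and T. C. Ralph, Phys. Rev. A \textbf{95}, 022312 (2017).
\bibitem{furrer} F. Furrer and W. J. Munro, Phys. Rev. A \textbf{98}, 032335 (2018).
\bibitem{dias20} J. Dias, M. S. Winnel, N. Hosseinidehaj, and T. C. Ralph, Phys. Rev. A \textbf{102}, 052425 (2020).
\bibitem{ahmed} R. G. Ahmed and G. Smith, arXiv:2606.05097.
\bibitem{ralphlund} T. C. Ralph and A. P. Lund, AIP Conf. Proc. \textbf{1110}, 155 (2009).
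\bibitem{source} J. Dias, M. S. Winnel, W. J. Munro, T. C. Ralph, and K. Nemoto, Phys. Rev. A \textbf{106}, 052604 (2022), arXiv:1906.06019.
\bibitem{andersen} U. L. Andersen and T. C. Ralph, Phys. Rev. Lett. \textbf{111}, 050504 (2013).
\bibitem{marshall} K. Marshall and D. F. V. James, arXiv:1310.3187; F. Taghipoor, M. Golshani, M. Motamedifar, and K. Jafari, arXiv:2602.18180.
\bibitem{guanzon} J. J. Guanzon, M. S. Winnel, A. P. Lund, and T. C. Ralph, Phys. Rev. Lett. \textbf{128}, 160501 (2022).
\bibitem{miao} H. Miao and T. C. Ralph, arXiv:2608.27872.
\bibitem{pandey} S. Pandey, Z. Jiang, J. Combes, and C. M. Caves, Phys. Rev. A \textbf{88}, 033852 (2013).
\bibitem{mcmahon} N. A. McMahon, A. P. Lund, and T. C. Ralph, Phys. Rev. A \textbf{89}, 023846 (2014).
\bibitem{duan} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{84}, 4002 (2000).
\bibitem{winnel} M. S. Winnel, J. J. Guanzon, N. Hosseinidehaj, and T. C. Ralph, npj Quantum Inf. \textbf{8}, 129 (2022).
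\bibitem{dariano} G. M. D'Ariano and M. F. Sacchi, arXiv:quant-ph/0205073.
\bibitem{fong} P.-T. Fong, R. Tullu, and H.-K. Lau, arXiv:2603.12682.
\bibitem{bbpssw} C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin, and W. K. Wootters, Phys. Rev. Lett. \textbf{76}, 722 (1996).
\bibitem{klm} E. Knill, R. Laflamme, and G. J. Milburn, Nature \textbf{409}, 46 (2001); see also M. A. Nielsen, Phys. Rev. Lett. \textbf{93}, 040503 (2004).
\bibitem{rlw} T. C. Ralph, A. P. Lund, and H. M. Wiseman, J. Opt. B \textbf{7}, S245 (2005).
\bibitem{dicke} A. B\"artschi and S. Eidenbenz, in \textit{Fundamentals of Computation Theory} (Springer, 2019), arXiv:1904.07358.
\bibitem{plesch} M. Plesch and V. Bu\v{z}ek, Phys. Rev. A \textbf{81}, 032317 (2010).
\bibitem{khab} E. T. Khabiboulline, J. Borregaard, K. De Greve, and M. D. Lukin, Phys. Rev. Lett. \textbf{123}, 070504 (2019).
\bibitem{nielsen} M. A. Nielsen, Phys. Rev. Lett. \textbf{83}, 436 (1999).
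\bibitem{bdsw} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
\bibitem{devetak} I. Devetak and A. Winter, Proc. R. Soc. A \textbf{461}, 207 (2005).
\bibitem{polk} R. E. S. Polkinghorne and T. C. Ralph, Phys. Rev. Lett. \textbf{83}, 2095 (1999).
\bibitem{liuzzo} P. Liuzzo-Scorpo, A. Mari, V. Giovannetti, and G. Adesso, Phys. Rev. Lett. \textbf{119}, 120503 (2017).
\bibitem{laurenza} R. Laurenza, S. L. Braunstein, and S. Pirandola, arXiv:1706.06065.
\bibitem{tserkis} S. Tserkis, J. Dias, and T. C. Ralph, arXiv:1803.03516.
\bibitem{lopopescu} H.-K. Lo and S. Popescu, Phys. Rev. A \textbf{63}, 022301 (2001).
\bibitem{vidal} G. Vidal, Phys. Rev. Lett. \textbf{83}, 1046 (1999).
\bibitem{horn} R. A. Horn and C. R. Johnson, \textit{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013).
\bibitem{moore} B. C. Moore, IEEE Trans. Autom. Control \textbf{26}, 17 (1981).
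\end{thebibliography}
\end{document}
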